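\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\on}{\operatorname}
\newcommand{\U}{\on{U}}
\newcommand{\SU}{\on{SU}}
\newcommand{\ad}{\on{ad}}
\newcommand{\curv}{\on{curv}}
\newcommand{\Mult}{\on{Mult}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\tfrac12}

\begin{document}

\title[Equivariant and multiplicative gerbes]{Equivariant and multiplicative gerbes over a compact connected Lie group}
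\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact connected Lie group $G$, we represent each class in $H^3_G(G,\Z)$ by an explicit finite-dimensional equivariant bundle gerbe with connection. For each class in $H^4(BG,\Z)$ we obtain such a gerbe together with a product that is equivariant, connection-preserving and strictly associative. The product is defined on a disjoint union of convex sets of linearly growing dimension, and we prove that this growth cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact connected Lie group. Gerbes over $G$ that are equivariant under conjugation are classified by $H^3_G(G,\Z)$, and gerbes compatible with the group multiplication are classified by $H^4(BG,\Z)$. If $G$ is simple and simply connected, both groups are infinite cyclic, and Meinrenken \cite{Me} constructed the generator of the first one as a finite-dimensional equivariant bundle gerbe with connection. In this paper we remove both hypotheses on $G$, and we construct the multiplicative structure as well.

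More precisely, we give an explicit finite-dimensional equivariant gerbe with connection for \emph{every} class in $H^3_G(G,\Z)$ (Theorems \ref{th:gerbe} and \ref{th:all}). For \emph{every} class in $H^4(BG,\Z)$, one of these gerbes carries a product which represents the class, and which is equivariant, connection-preserving and strictly associative (Theorem \ref{th:product}). The product lives on a manifold with components of dimension $n\dim G$, $n\ge1$. Restricting to $n=2$ gives a multiplicative gerbe in the usual sense, with an explicit associator. In bounded dimension, on the other hand, the group multiplication has no lift to the gerbe as a smooth map, associative or not, unless the gerbe is trivial on the universal cover of $G$ (Theorem \ref{th:sharp}).

The abstract existence of equivariant and of multiplicative gerbes with connection is known \cite{PR,Wa1}, so the issue is to write them down. Brylinski \cite{Br2} describes equivariant gerbes over compact groups as sheaves of groupoids. In terms of bundle gerbes, Gaw\c{e}dzki--Reis \cite{GR1,GR2} treat non-simply connected simple groups, without equivariance, and Murray--Stevenson \cite{MS} treat unitary groups. Krepski \cite{Kr} represents all of $H^3_G(G,\Z)$ for simple $G$, without connections. The construction of Behrend--Xu--Zhang \cite{BXZ}, recently completed by Ni--Qi \cite{NQ}, is infinite-dimensional. On the multiplicative side, Gaw\c{e}dzki--Waldorf \cite{GW} determine the possible levels for simple groups, and Ganter \cite{Ga} gives explicit strict models for tori. For the basic gerbe, a multiplicative structure amounts to a model of the string 2-group. The strict model of \cite{BCSS} is infinite-dimensional, and the finite-dimensional model of Schommer-Pries \cite{SP} comes from a classification theorem. Closest to our result is Waldorf's construction \cite{Wa2}, for simple, simply connected $G$. He puts a non-strict multiplicative structure on the gerbe of \cite{Me}, by transporting it from a diffeological gerbe built from the loop group. Our construction is direct, and involves no infinite-dimensional spaces.

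The idea is easiest to see for $G=\SU(2)=S^3$. A word $x=(\zeta_1,\ldots,\zeta_n)$ with letters in the Lie algebra determines a broken geodesic $\gamma_x$ from $1$ to $\pi(x)=\exp\zeta_1\cdots\exp\zeta_n$. The Cartan 3-form has a standard primitive away from the point $-1$. Let $W_x$ be the set of all $p\in G$ such that $p\gamma_x$ misses $-1$. Integration along $p\gamma_x$ turns the primitive into a 1-form $\alpha_x$ on $W_x$. If $\pi(x)=\pi(y)$, then $W_x\cap W_y$ is the complement of a closed polygon in $S^3$, and on this connected set the equation
\[ \d\phi+2\pi i\,(\alpha_y-\alpha_x)\,\phi=0 \]
has a one-dimensional space of solutions $L_{x,y}$. These lines form the basic gerbe. Its composition, its product and the group action are
\begin{gather*}
(\psi\circ\phi)(p)=\psi(p)\phi(p),\qquad (\phi*\phi')(p)=\phi(p)\,\phi'(p\,\pi(x)),\\
(k.\phi)(p)=\phi(k^{-1}pk),
\end{gather*}
and all compatibilities between them can be read off from these formulas.

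The same recipe works for every simply connected group, because the cut locus has codimension at least three. For general $G$ we apply it to the universal cover, and then divide by $\pi_1(G)$.

Several ingredients are borrowed. The lines $L_{x,y}$ are a realization of those in the tautological gerbe on path space \cite{Br1,Mu} and in Mickelsson's central extension \cite{Mi}. Replacing paths by polygons goes back to Milnor \cite{Mil}, and cocycles defined by integration over fillings appear in Brylinski--McLaughlin \cite{BM}. Our 2-forms are those of the fusion product in \cite{AMM}. The division by $\pi_1(G)$ follows the pattern of a simple current extension; compare \cite{GW,He}, and Weis's study \cite{We} of the Drinfeld center of the string 2-group.

Section \ref{sec:gerbes} fixes our conventions for gerbes and products. The lines $L_{x,y}$ are introduced in Section \ref{sec:words}, and Section \ref{sec:descent} prepares the passage from the universal cover to $G$. The main theorems are proved in Section \ref{sec:main}. In Section \ref{sec:conj} we extend the pre-quantization theorem \cite[Theorem 6.1]{Me} to all compact connected groups.

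\section{Equivariant gerbes and products}\label{sec:gerbes}
We use the conventions of \cite[Section 2]{Me}. Line bundles are Hermitian, and connections and isomorphisms are unitary. The components of a manifold are finite-dimensional, but their dimensions may differ. We often write $\beta(x)$ for the pull-back of a form $\beta$ under a map $x$.

\subsection{Bundle gerbes}
For a $G$-manifold $M$ let $\xi_M=\frac{d}{dt}|_{t=0}\exp(-t\xi)$ and $\d_G=\d-\iota(\xi_M)$. Consider an equivariant line bundle with invariant connection, and write $\frac1{2\pi i}\curv_G(\nabla)(\xi)=F-\langle J,\xi\rangle$. The map $J:M\to\g^*$ is characterized as follows. For $\phi$ in the fiber at $m$, the section $k\mapsto k.\phi$ along the orbit map satisfies
\begin{equation}\label{eq:moment}
\nabla(k.\phi)=-2\pi i\,\langle J(m),\theta^L\rangle\,k.\phi .
\end{equation}
Here and below $\theta^L,\theta^R$ are the Maurer--Cartan forms.

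A bundle gerbe $(X,L)$ over $M$ consists of a surjective submersion $\pi:X\to M$, a line bundle $L\to X^{[2]}=X\times_MX$, and an associative composition $\circ:L_{y,z}\otimes L_{x,y}\to L_{x,z}$. It is \emph{equivariant} if $G$ acts on all these data. An equivariant connection is an invariant connection on $L$, preserved by $\circ$, together with $B_G\in\Omega^2_G(X)$ such that
\[ \tfrac1{2\pi i}\curv_G(\nabla^L)=B_G(y)-B_G(x). \]
Its equivariant 3-curvature is the form on $M$ that pulls back to $\d_GB_G$. A pseudo-line bundle with connection is a line bundle with connection $E\to X$, with connection-preserving isomorphisms $L_{x,y}\otimes E_x\to E_y$ compatible with $\circ$. Its error 2-form $\omega$ is given by $\pi^*\omega=\frac1{2\pi i}\curv(\nabla^E)-B$, and similarly in the equivariant case.

\subsection{Strict products}\label{subsec:strict}
Now let $M=G$, with the conjugation action.

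\begin{definition}
A \emph{strict product} on an equivariant bundle gerbe with connection $(X,L)$ consists of a smooth multiplication on $X$ with $\pi(xx')=\pi(x)\pi(x')$, and a connection-preserving isomorphism
\[ \star:\ L_{x,y}\otimes L_{x',y'}\to L_{xx',yy'} \]
over $X^{[2]}\times X^{[2]}$. Both are required to be associative and $G$-equivariant, and we require the interchange law $(\psi\circ\phi)\star(\psi'\circ\phi')=(\psi\star\psi')\circ(\phi\star\phi')$.
\end{definition}

In contrast to \cite{Wa2}, $X$ is only a semigroup. Since $\star$ preserves connections, $B(x)+B(x')-B(xx')$ descends to a 2-form $\rho$ on $G\times G$.

Let $Y\subset X$ be open with $\pi(Y)=G$. A strict product makes the restriction of the gerbe to $Y$ into a multiplicative bundle gerbe with connection in the sense of \cite{Wa1}. Indeed, the required isomorphism of gerbes over $G\times G$ is the line bundle $M_{x,x';y}=L_{xx',y}$, where $x,x',y\in Y$ and $\pi(xx')=\pi(y)$. The associator is the composite of the isomorphisms
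\[ M_{y,x'';z}\otimes M_{x,x';y}\ \longrightarrow\ L_{xx'x'',z}\ \longleftarrow\ M_{x,y';z}\otimes M_{x',x'';y'} \]
given by $\psi\circ(\phi\star1)$ and $\psi'\circ(1\star\phi')$. The pentagon commutes because its five vertices are compatibly identified with $L_{xx'x''x''',z}$.

We will use the following facts. Multiplicative gerbes over $G$ are classified by $H^4(BG,\Z)$ \cite[Proposition 5.2]{CJMSW}. Given a connection with 3-curvature $\eta$, the image of the class in $H^4(BG,\R)$ is represented by $(\eta,\rho)$ in the simplicial de Rham complex \cite[Section 2]{Wa1}. Finally, restriction to a maximal torus identifies $H^4(BG,\Z)$ with the group of invariant quadratic forms on $\g$ that take integer values on the integral lattice \cite[Theorem 6]{He}.

\subsection{Elementary gerbes}\label{subsec:elem}
Two standard types of equivariant gerbes with connection over $G$ will be called \emph{elementary}.
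\begin{enumerate}
\item[(i)] A central extension of $G$ by $\U(1)$, applied to the principal bundle $G\to\on{pt}$, defines a flat equivariant gerbe over a point \cite[Section 3]{Me}. These gerbes realize $H^3_G(\on{pt},\Z)$, and we pull them back to $G$.
\item[(ii)] Let $\chi:G\to\U(1)$ be a character, and $E\to G$ an equivariant line bundle with invariant connection. Put $Y=\{(g,t)\in G\times\R:\chi(g)=e^{2\pi it}\}$, $L_{(g,t),(g,t')}=E_g^{\,t'-t}$ and $B_G=\frac{t}{2\pi i}\curv_G(\nabla^E)$. This gerbe represents the cup product of $[\chi]\in H^1_G(G,\Z)$ with the equivariant Chern class of $E$.
\end{enumerate}

\section{Line bundles from words}\label{sec:words}

\subsection{Notation}
Let $G$ be compact and connected. Its universal cover $\tG$ is a product of a vector group and of compact, simple, simply connected groups, so it is 2-connected. The group $G$ acts on $\tG$ by conjugation, and $\exp$ will denote the exponential map of $\tG$. Fix a maximal torus $T\subset G$, with integral lattice $\Lambda\subset\t$. The coroot lattice is $\Lambda_0=\ker(\exp|_\t)$, and $\Gamma=\Lambda/\Lambda_0$ is identified with the kernel of $\tG\to G$.

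\begin{definition}
A \emph{level} is an invariant symmetric bilinear form $\cdot$ on $\g$, possibly degenerate or indefinite, with $\Lambda\cdot\Lambda\subset\Z$ and $\beta\cdot\beta\in2\Z$ for all $\beta\in\Lambda_0$. It is \emph{even} if $\lambda\cdot\lambda\in2\Z$ for all $\lambda\in\Lambda$.
\end{definition}

Fix a level. On $G$ and on $\tG$ we have the forms
\begin{gather*}
\eta=\tfrac1{12}\theta^L\cdot[\theta^L,\theta^L],\qquad \eta_G(\xi)=\eta-\hh(\theta^L+\theta^R)\cdot\xi,\\
\rho(g,h)=\hh\,\theta^L(g)\cdot\theta^R(h).
\end{gather*}
They satisfy $\d_G\eta_G=0$ and the standard identities (cf.\ \cite{AMM,Wa1})
\begin{align}
\eta_G(gh)&=\eta_G(g)+\eta_G(h)-\d_G\rho(g,h),\label{eq:PW}\\
\rho(g,h)+\rho(gh,l)&=\rho(g,hl)+\rho(h,l).\label{eq:rho}
\end{align}
Note that $\rho(g,h)=0$ if one of the two arguments is constant. On each simple factor, a level is an integer multiple of the basic inner product. Hence $\eta$ has integral periods on $\tG$.

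The homotopy operator for the linear retraction of $\g$ gives a primitive $\varpi_G$ of $\exp^*\eta_G$. At the point $\zeta\in\g$ it reads
\[ \varpi_G(\xi)=\varpi-\zeta\cdot\xi,\qquad \varpi_\zeta(v,w)=v\cdot\frac{\ad_\zeta-\sinh\ad_\zeta}{\ad_\zeta^2}\,w . \]

Let $U\subset\g$ be the set of all $\zeta$ such that the eigenvalues of $\ad_\zeta$ have modulus less than $2\pi$. It is open, convex and invariant, and $\exp(\overline U)=\tG$. The map $\exp$ restricts to a diffeomorphism from $U$ onto an open set $V\subset\tG$, with inverse $\log$. (For a simple factor, $V$ is the set $V_0$ of \cite[Section 5]{Me}.) All regular elements lie in $V$. Therefore $\tG\setminus V$ is covered by finitely many smooth images of manifolds of dimension $\dim G-3$; see \cite[Chapter V]{BtD}.

\subsection{Differential forms on spaces of words}
A \emph{word} is an element $x=(\zeta_1,\ldots,\zeta_n)\in\g^n$, $n\ge0$. Words are multiplied by concatenation, and $G$ acts letter by letter. Put $g_0=1$, $g_i=\exp\zeta_1\cdots\exp\zeta_i$, and
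\[ \tp(x)=g_n\in\tG,\qquad \Psi(x)=\zeta_1+\cdots+\zeta_n . \]
Let $\pi(x)\in G$ be the image of $\tp(x)$. On $\g^n$ define
\[ B_G(x)=\sum_{i=1}^n\big(\varpi_G(\zeta_i)-\rho(g_{i-1},\exp\zeta_i)\big). \]
Its value at $\xi\in\g$ is $B-\Psi\cdot\xi$, where $B$ is an invariant 2-form. By \eqref{eq:PW} and \eqref{eq:rho},
\begin{equation}\label{eq:B}
\d_GB_G=\pi^*\eta_G,\qquad B_G(xx')=B_G(x)+B_G(x')-\rho(\pi(x),\pi(x')).
\end{equation}

Define $\gamma_x:[0,n]\to\tG$ by $\gamma_x(i-1+t)=g_{i-1}\exp(t\zeta_i)$ for $0\le t\le1$, and let
\[ W_x=\{p\in\tG:\ p\,\gamma_x([0,n])\subset V\}. \]
(For the empty word, $W_\emptyset=V$.) The condition $p\in W_x$ is open in $(p,x)$. The complement of $W_x$ is covered by finitely many smooth images of manifolds of dimension $\dim G-2$. By transversality, \emph{every finite intersection of sets $W_x$ is dense and connected}.

On the set of all $(p,\zeta)$ with $p\in W_{(\zeta)}$, define an invariant 1-form
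\[ a(p,\zeta)=-\int_0^1\iota(\partial_t)\Big(\rho(p,\exp t\zeta)+\varpi\big(\log(p\exp t\zeta)\big)\Big)\,dt . \]
On the set of all $(p,x)\in\tG\times\g^n$ with $p\in W_x$, put $\alpha(p,x)=\sum_ia(pg_{i-1},\zeta_i)$. By construction,
\begin{equation}\label{eq:add}
\alpha(p,xx')=\alpha(p,x)+\alpha(p\,\tp(x),x').
\end{equation}

\begin{lemma}\label{lem:alpha}
We have
\[ \d_G\alpha(p,x)=\varpi_G(\log p)+B_G(x)-\rho(p,\tp(x))-\varpi_G\big(\log(p\,\tp(x))\big). \]
\end{lemma}
\begin{proof}
Call the right hand side $\kappa(p,x)$. By \eqref{eq:rho} and \eqref{eq:B} it has the additivity property \eqref{eq:add}, so we may assume $x=(\zeta)$. By \eqref{eq:PW}, $\kappa$ is $\d_G$-closed, and its pull-back to $\zeta=0$ vanishes. The homotopy $(p,\zeta)\mapsto(p,t\zeta)$ is equivariant and preserves the domain. Its homotopy operator therefore takes $\kappa$ to a $\d_G$-primitive of $\kappa$. Since $\varpi_\zeta(v,\zeta)=0$ for all $v$, this primitive is $a$.
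\end{proof}

\subsection{The lines $L_{x,y}$}
For a fixed word $x$ let $\alpha_x=\alpha(\cdot,x)\in\Omega^1(W_x)$. For words $x,y$ with $\tp(x)=\tp(y)$, define
\begin{equation}\label{eq:L}
L_{x,y}=\{\phi\in C^\infty(W_x\cap W_y,\C):\ \d\phi+2\pi i(\alpha_y-\alpha_x)\phi=0\}.
\end{equation}
Each solution has constant modulus, which we take as its norm.

\begin{proposition}
The space $L_{x,y}$ is one-dimensional.
\end{proposition}
\begin{proof}
The set $W_x\cap W_y$ is connected, and $\alpha_y-\alpha_x$ is closed by Lemma \ref{lem:alpha}. We must show that its integral over any loop $\ell$ in $W_x\cap W_y$ is an integer. Let $\gamma$ be the 1-cycle $\gamma_y-\gamma_x$. For constant $g$ we have $\rho(pg,h)=\rho(p,gh)$, by \eqref{eq:rho}. Hence the definition of $\alpha$ gives
\[ \pm\int_\ell(\alpha_y-\alpha_x)=\int_{\ell\times\gamma}\rho+\int_{\Mult(\ell\times\gamma)}\log^*\varpi , \]
where $\Mult$ is the multiplication of $\tG$. Choose a 2-chain $D$ in $\tG$ with $\partial D=\ell$, and a 3-chain $D'$ in the contractible set $V$ with $\partial D'=\Mult(\ell\times\gamma)$. The second integral on the right is $\int_{D'}\eta$. The pull-backs of $\eta$ from the two factors vanish on $D\times\gamma$, for reasons of dimension. So \eqref{eq:PW} shows that the first integral is $-\int_{\Mult(D\times\gamma)}\eta$. The sum is the period of $\eta$ over the cycle $D'-\Mult(D\times\gamma)$.
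\end{proof}

It follows that a solution on a non-empty connected open subset extends uniquely to $W_x\cap W_y$. We may thus define
\begin{align*}
\circ&:L_{y,z}\otimes L_{x,y}\to L_{x,z},& (\psi\circ\phi)(p)&=\psi(p)\,\phi(p),\\
*&:L_{x,y}\otimes L_{x',y'}\to L_{xx',yy'},& (\phi*\phi')(p)&=\phi(p)\,\phi'(p\,\tp(x)),\\
k&:L_{x,y}\to L_{k.x,k.y},& (k.\phi)(p)&=\phi(k^{-1}.p),
\end{align*}
using \eqref{eq:add} in the second line and the invariance of $\alpha$ in the third. The formulas show that $\circ$ and $*$ are associative and equivariant, and that they satisfy the interchange law. We write $1_x\in L_{x,x}$, or just $1$, for the constant function. Inserting a letter that is identically $0$ changes none of $W_x$, $\alpha$, $B_G$. We will insert and delete such letters without comment.

A \emph{family of words} is a smooth map from a manifold $S$ to some $\g^n$.

\begin{proposition}\label{prop:family}
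For families $x,y$ with $\tp(x)=\tp(y)$, the lines $L_{x,y}$ form a smooth line bundle with connection over $S$, compatible with pull-back in $S$, and
\begin{equation}\label{eq:curv}
\tfrac1{2\pi i}\curv(\nabla)=B(y)-B(x).
\end{equation}
The operations $\circ$ and $*$, and the action of any fixed $k\in G$, preserve the connections. For fixed words $x,y$ and $\phi\in L_{x,y}$, the section $k\mapsto k.\phi$ of $L_{k.x,k.y}\to G$ satisfies
\begin{equation}\label{eq:M}
\nabla(k.\phi)=-2\pi i\,\big(\Psi(y)-\Psi(x)\big)\cdot\theta^L\ k.\phi .
\end{equation}
\end{proposition}
\begin{proof}
Let $W\subset\tG\times S$ be the open set with fibers $W_s=W_{x(s)}\cap W_{y(s)}$, and put $A=\alpha(p,y)-\alpha(p,x)\in\Omega^1(W)$. By Lemma \ref{lem:alpha}, $\d A$ is the pull-back of $B(y)-B(x)\in\Omega^2(S)$.

Evaluation at $p$ trivializes $L_{x,y}$ over $\{s:p\in W_s\}$. In this trivialization, take the connection $\d+2\pi iA_p$, where $A_p$ is the restriction of $A$ to $\{p\}\times S$. A path from $p$ to $p'$ in $W_{s_0}$ lies in $W_s$ for $s$ near $s_0$. If $u(s)$ is the integral of $A$ over this path, then $\phi(p')=e^{-2\pi iu}\phi(p)$, so the transition functions are smooth. Since $\d A$ is a pull-back from $S$, Stokes' theorem gives $A_{p'}-A_p=\d u$. Hence the local connections agree, and \eqref{eq:curv} holds. The same calculation with variable $p'$ shows that evaluation identifies the pull-back of $L_{x,y}$ to $W$ with the trivial bundle, with connection $\d+2\pi iA$.

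The forms $A$ add under $\circ$. They add under $*$ by \eqref{eq:add}, and they are invariant. This proves the second assertion. For the last one, evaluate $k.\phi$ at $k.p$, which gives the constant $\phi(p)$. The part of Lemma \ref{lem:alpha} of form degree zero says that the contraction of $\alpha(p,y)-\alpha(p,x)$ with the vector field generated by $\xi$ is $(\Psi(y)-\Psi(x))\cdot\xi$. Its pull-back under $k\mapsto(k.p,k.x,k.y)$ is therefore $-(\Psi(y)-\Psi(x))\cdot\theta^L$.
\end{proof}

\begin{remark}\label{rem:transport}
Parallel transport is given by a single integral. Along a smooth path $(x_t,y_t)$, a generic $p$ lies in $W_{x_t}\cap W_{y_t}$ for all $t$, by the dimension count above. Parallel transport multiplies $\phi(p)$ by $\exp(-2\pi i\int A_p)$.
\end{remark}

\section{Descent data}\label{sec:descent}
To pass from $\tG$ to $G$, the one-letter words $(\lambda)$ with $\lambda\in\Lambda$ have to become isomorphic to the empty word. In this Section we construct unit vectors $r$, $c$, $s$ which allow us to add such words, to move them past other words, and to conjugate them. All three are defined by parallel transport, so Remark \ref{rem:transport} gives formulas for them. In subscripts we write $\lambda$ for $(\lambda)$.

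Suppose $x,y$ have letters in $\t$, and $\Psi(x)=\Psi(y)$. Let $r_{x,y}\in L_{x,y}$ be the parallel transport of $1$ along $(tx,ty)$, $0\le t\le1$. By Proposition \ref{prop:family},
\begin{equation}\label{eq:r}
r_{y,z}\circ r_{x,y}=r_{x,z},\qquad r_{x,y}*r_{x',y'}=r_{xx',yy'},\qquad r_{x,x}=1.
\end{equation}

Next, let $u$ be a fixed word such that $\tp(u)$ is central. By \eqref{eq:B} and \eqref{eq:curv}, the bundle $L_{ux,xu}$ over $\{x\in\g^n\}$ is flat. Let $c_{u,x}$ be the parallel section that equals $1$ at $x=0$.

\begin{lemma}\label{lem:c}
The vectors $c_{u,x}$ have the following properties.
\begin{enumerate}
\item[(a)] $c_{\emptyset,x}=1$, $k.c_{u,x}=c_{k.u,k.x}$, and
\[ c_{u,xx'}=(1*c_{u,x'})\circ(c_{u,x}*1),\qquad c_{uu',x}=(c_{u,x}*1)\circ(1*c_{u',x}). \]
\item[(b)] $c_{u',x}\circ(\psi*1)=(1*\psi)\circ c_{u,x}$ for $\psi\in L_{u,u'}$.
\item[(c)] $c_{\lambda,\mu}=(-1)^{\lambda\cdot\mu}\,r_{(\lambda)(\mu),(\mu)(\lambda)}$ for $\lambda,\mu\in\Lambda$.
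\end{enumerate}
\end{lemma}
\begin{proof}
In each identity in (a) and (b), both sides are parallel in $x,x'$, and they agree at the origin. For (c), consider $L_{(t\lambda)(t'\mu),(t'\mu)(t\lambda)}$ over the square $0\le t,t'\le1$. By \eqref{eq:B} and \eqref{eq:curv}, its curvature is $2\pi i\,(\lambda\cdot\mu)\,\d t\wedge\d t'$. The vector $r$ is the transport of $1$ along the diagonal, and $c_{\lambda,\mu}$ is its transport along the two edges through $(1,0)$. These paths enclose the area $\hh$.
\end{proof}

\begin{lemma}\label{lem:nat}
For $\phi\in L_{x,y}$ we have $c_{u,y}\circ(1*\phi)=(\phi*1)\circ c_{u,x}$.
\end{lemma}
We prove this in Appendix \ref{sec:app}.

For the third construction let $H$ be either $G$ or $\tG$, and let $\Lambda_H$ be $\Lambda$ or $\Lambda_0$, respectively. (The case $H=\tG$ is needed only in Section \ref{sec:conj}.)

\begin{lemma}\label{lem:s}
Let $\nu\in\t$ with $\nu\cdot\Lambda_H\subset\Z$, and let $K\subset H$ be the stabilizer of $\exp\nu\in\tG$. There is a unique section $s_\nu(h)\in L_{(\nu),(h.\nu)}$, $h\in K$, with
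\[ s_\nu(1)=1,\qquad \nabla s_\nu=-2\pi i\,(\nu\cdot\theta^L)\,s_\nu . \]
It satisfies $s_\nu(hh')=h.s_\nu(h')\circ s_\nu(h)$.
\end{lemma}
\begin{proof}
Let $K$ act on itself by left translation. Since $\exp(h.\nu)$ is constant, $\varpi_G(h.\nu)$ is $\d_K$-closed. Hence so is
\begin{equation}\label{eq:KKS}
\varpi_G(h.\nu)+\d_K(\nu\cdot\theta^L)=\varpi(h.\nu)+\d(\nu\cdot\theta^L).
\end{equation}
The right hand side does not depend on $\xi$. Its contractions with the generating vector fields must therefore vanish, and so it is zero. This means that $\nabla+2\pi i\,\nu\cdot\theta^L$ is flat.

Centralizers of elements in $\tG$ are connected. Thus $K$ is connected, and $\pi_1(K)$ is generated by the closed one-parameter subgroups defined by the elements $\mu\in\Lambda_H$. Along such a loop the words are constant, so the holonomy is $e^{-2\pi i\,\nu\cdot\mu}=1$. This gives $s_\nu$. For fixed $h$, the two sides of the last identity solve the same differential equation in $h'$, and they agree at $h'=1$.
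\end{proof}

For $H=G$ and $\nu=\lambda\in\Lambda$, the hypothesis holds and $K=G$. Let $\lambda,\mu\in\Lambda$ and $\beta\in\Lambda_0$. For all $m\in L_{(\lambda+\mu),(\lambda)(\mu)}$ and $\tau\in L_{(\beta),\emptyset}$ we have
\begin{equation}\label{eq:s}
(s_\lambda(k)*s_\mu(k))\circ m=k.m\circ s_{\lambda+\mu}(k),\qquad k.\tau\circ s_\beta(k)=\tau .
\end{equation}
Indeed, by \eqref{eq:M} both sides solve the same differential equation in $k$, and they agree at $k=1$.

The last ingredient compensates for the sign in Lemma \ref{lem:c}(c).

\begin{definition}
A bicharacter $\eps:\Lambda\times\Lambda\to\U(1)$ is \emph{admissible} if
\begin{equation}\label{eq:eps}
\eps(\lambda,\mu)=(-1)^{\lambda\cdot\mu}\,\eps(\mu,\lambda)
\end{equation}
for all $\lambda\in\Lambda_0$, $\mu\in\Lambda$. It is \emph{fully admissible} if \eqref{eq:eps} holds for all $\lambda,\mu\in\Lambda$.
\end{definition}

These conditions are familiar from central extensions of loop groups \cite{TL}.

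\begin{lemma}
Every level has an admissible bicharacter, and every even level has a fully admissible one.
\end{lemma}
\begin{proof}
Choose a basis $\lambda_i$ of $\Lambda$ and integers $n_i\ge0$ such that the $n_i\lambda_i$ generate $\Lambda_0$. Put $\eps(\lambda_i,\lambda_j)=(-1)^{\lambda_i\cdot\lambda_j}$ for $i<j$, and $\eps(\lambda_i,\lambda_j)=1$ otherwise. Then \eqref{eq:eps} holds for $(\lambda_i,\lambda_j)$ if $i\ne j$, and also for $i=j$ if the level is even. It always holds for $(n_i\lambda_i,\lambda_i)$, because $n_i\lambda_i\cdot\lambda_i$ has the parity of $(n_i\lambda_i)\cdot(n_i\lambda_i)$, which is even.
\end{proof}

Given $\eps$, put $m_{\lambda,\mu}=\eps(\lambda,\mu)\,r_{(\lambda+\mu),(\lambda)(\mu)}$. By \eqref{eq:r} and Lemma \ref{lem:c}(c), we have $m_{0,\lambda}=m_{\lambda,0}=1$ and
\begin{align}
(m_{\lambda,\mu}*1)\circ m_{\lambda+\mu,\nu}&=(1*m_{\mu,\nu})\circ m_{\lambda,\mu+\nu},\label{eq:m1}\\
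c_{\lambda,\mu}\circ m_{\lambda,\mu}&=m_{\mu,\lambda}\qquad\text{whenever \eqref{eq:eps} holds.}\label{eq:m2}
\end{align}

\section{The gerbes over a compact connected Lie group}\label{sec:main}

\subsection{The equivariant gerbe}
Fix a level and an admissible $\eps$. We form a category whose objects are the words. A morphism $x\to y$ is a pair $(\lambda,\phi)$, where $\lambda\in\Lambda$ satisfies $\exp(\lambda)\tp(x)=\tp(y)$, and $\phi\in L_{(\lambda)x,y}$. Composition is given by
\begin{equation}\label{eq:comp}
(\mu,\psi)\circ(\lambda,\phi)=\big(\mu+\lambda,\ \psi\circ(1_\mu*\phi)\circ(m_{\mu,\lambda}*1_x)\big).
\end{equation}
It is associative by \eqref{eq:m1} and the interchange law. For $k\in G$ put
\begin{equation}\label{eq:act}
k.(\lambda,\phi)=\big(\lambda,\ k.\phi\circ(s_\lambda(k)*1_{k.x})\big).
\end{equation}
This is an action by Lemma \ref{lem:s}. It preserves composition by the first identity in \eqref{eq:s}.

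For $\beta\in\Lambda_0$ and a unit vector $\tau\in L_{(\beta),\emptyset}$, consider the morphisms $(\beta,\tau*1_x):x\to x$. They commute with every morphism $(\lambda,\phi):x\to y$. Indeed, the two composites have the form $(\beta+\lambda,\ \phi\circ(e*1_x))$, with
\begin{equation}\label{eq:e}
e=(\tau*1_\lambda)\circ m_{\beta,\lambda}\qquad\text{and}\qquad e=(1_\lambda*\tau)\circ m_{\lambda,\beta},
\end{equation}
respectively. These agree by \eqref{eq:m2}, since $\tau*1_\lambda=(1_\lambda*\tau)\circ c_{\beta,\lambda}$ by Lemma \ref{lem:c}(b).

In particular the pairs $(\beta,\tau)$, viewed as automorphisms of the empty word, form an \emph{abelian} extension of $\Lambda_0$ by $\U(1)$. Choosing lifts of the simple coroots, we obtain a splitting $\beta\mapsto(\beta,\tau_\beta)$. Put $T_\beta(x)=(\beta,\tau_\beta*1_x)$. Then $\beta\mapsto T_\beta(x)$ is a homomorphism, and $k.T_\beta(x)=T_\beta(k.x)$ by the second identity in \eqref{eq:s}. For words with $\pi(x)=\pi(y)$ in $G$, define
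\[ \cL_{x,y}=\on{Hom}(x,y)/\Lambda_0 , \]
where $\beta$ acts by composition with $T_\beta$. Composition and the $G$-action descend to these quotients. The elements $\lambda$ occurring in $\on{Hom}(x,y)$ form a single coset of $\Lambda_0$, so any one of them identifies $\cL_{x,y}$ with the line $L_{(\lambda)x,y}$.

Finally let
\[ X_n=U^n\subset\g^n,\qquad X=\coprod_{n\ge1}X_n . \]
The map $\pi:X\to G$ is an equivariant submersion. It is already surjective on $X_2$, since $\exp\zeta=\tp(\zeta/2,\zeta/2)$ for $\zeta\in\overline U$.

\begin{theorem}\label{th:gerbe}
For every compact connected Lie group $G$, every level and every admissible $\eps$, the pair $\G=(X,\cL)$ is a $G$-equivariant bundle gerbe over $G$. It has an equivariant connection with 2-form $B_G$ and equivariant 3-curvature $\eta_G$. The same holds for its restriction to the convex open set $X_2\subset\g\oplus\g$.
\end{theorem}
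\begin{proof}
Let $x,y$ be families of words with $\pi(x)=\pi(y)$, for instance the two projections from a component of $X^{[2]}$. Since $\Gamma$ is discrete, we can take $\lambda$ locally constant. Give $\cL_{x,y}$ the smooth structure, metric and connection of $L_{(\lambda)x,y}$. A change of $\lambda$ acts by $\phi\mapsto\phi\circ(e*1_x)$, with the constant unit vector \eqref{eq:e}. So these structures are well-defined, by Proposition \ref{prop:family}. Likewise \eqref{eq:comp} and \eqref{eq:act} are smooth, and they preserve connections, because $m_{\mu,\lambda}$ and $s_\lambda(k)$ do not depend on $x,y$.

Since $\lambda$ is constant, $B((\lambda)x)=B(x)$. Thus $\frac1{2\pi i}\curv(\nabla)=B(y)-B(x)$. By \eqref{eq:M} and Lemma \ref{lem:s}, the covariant derivative of \eqref{eq:act} with respect to $k$ is multiplication by
\[ -2\pi i\,\big((\Psi(y)-\Psi(x)-\lambda)+\lambda\big)\cdot\theta^L . \]
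Comparing with \eqref{eq:moment}, we find $\frac1{2\pi i}\curv_G(\nabla)=B_G(y)-B_G(x)$. The 3-curvature is $\eta_G$ by \eqref{eq:B}.
\end{proof}

\begin{remark}
If $G$ is simply connected we can always take $\lambda=0$. Then $\cL=L$ is given by \eqref{eq:L}, it has the strict product $*$, and Section \ref{sec:descent} is not needed. No choices are involved, so all automorphisms of $G$ that preserve the level act on the whole structure. For simple $G$ and the basic inner product, $\eta_G$ represents the generator of $H^3_G(G,\Z)=\Z$. Hence $\G$ has the same equivariant class as the basic gerbe of \cite{Me}.
\end{remark}

\subsection{The product}

\begin{theorem}\label{th:product}
Suppose that the level is even and $\eps$ is fully admissible. Then concatenation of words, together with
\begin{equation}\label{eq:star}
(\lambda,\phi)\star(\lambda',\phi')=\big(\lambda+\lambda',\ (\phi*\phi')\circ(1_\lambda*c_{\lambda',x}*1_{x'})\circ(m_{\lambda,\lambda'}*1_{xx'})\big),
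\end{equation}
defines a strict product on $\G$. Every class in $H^4(BG,\Z)$ is the class of one of the resulting multiplicative gerbes.
\end{theorem}
\begin{proof}
Let $f=(\lambda,\phi):x\to y$ and $f'=(\lambda',\phi'):x'\to y'$. For a word $w$, formula \eqref{eq:star} specializes to
\[ f\star1_w=(\lambda,\ \phi*1_w),\qquad 1_w\star f=\big(\lambda,\ (1_w*\phi)\circ(c_{\lambda,w}*1_x)\big). \]
The first operation clearly preserves composition. For the second, let $f''=(\mu,\psi):y\to z$. By Lemma \ref{lem:c}(a), the second component of $(1_w\star f'')\circ(1_w\star f)$ is
\[ (1_w*\psi)\circ(1_w*1_\mu*\phi)\circ(c_{(\mu)(\lambda),w}*1_x)\circ(m_{\mu,\lambda}*1_{wx}). \]
By Lemma \ref{lem:c}(b), applied to $m_{\mu,\lambda}$, this is the second component of $1_w\star(f''\circ f)$.

Next, \eqref{eq:comp} shows that $(f\star1_{y'})\circ(1_x\star f')$ equals \eqref{eq:star}. The second component of $(1_y\star f')\circ(f\star1_{x'})$ is
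\begin{align*}
&(1_y*\phi')\circ(c_{\lambda',y}*1_{x'})\circ(1_{\lambda'}*\phi*1_{x'})\circ(m_{\lambda',\lambda}*1_{xx'})\\
&\quad=(\phi*\phi')\circ(c_{\lambda',(\lambda)x}*1_{x'})\circ(m_{\lambda',\lambda}*1_{xx'})\\
&\quad=(\phi*\phi')\circ(1_\lambda*c_{\lambda',x}*1_{x'})\circ\big((c_{\lambda',\lambda}\circ m_{\lambda',\lambda})*1_{xx'}\big),
\end{align*}
by Lemmas \ref{lem:nat} and \ref{lem:c}(a). Since $\eps$ is fully admissible, \eqref{eq:m2} shows that this also gives \eqref{eq:star}. Together, these facts prove the interchange law.

It now suffices to check associativity and equivariance when all factors but one are identities. The equations
\[ (f\star1_v)\star1_w=f\star1_{vw},\qquad (1_v\star f)\star1_w=1_v\star(f\star1_w) \]
and $k.(f\star1_w)=k.f\star1_{k.w}$ are immediate. The equation $1_v\star(1_w\star f)=1_{vw}\star f$ follows from Lemma \ref{lem:c}(a). The equation $k.(1_w\star f)=1_{k.w}\star k.f$ follows from $k.c_{\lambda,w}=c_{k.\lambda,k.w}$ and Lemma \ref{lem:c}(b), applied to $s_\lambda(k)$.

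Applying Lemma \ref{lem:c}(b) to $\tau_\beta$ gives $1_w\star T_\beta(x)=T_\beta(wx)$, and clearly $T_\beta(x)\star1_w=T_\beta(xw)$. Hence $\star$ descends to $\cL$. It is smooth and connection-preserving, because $*$ is, $m_{\lambda,\lambda'}$ is constant, and $c_{\lambda',x}$ is parallel. Thus $\star$ is a strict product.

By \eqref{eq:B}, the forms attached to it in Section \ref{subsec:strict} are our $\eta$ and $\rho$. On $T$ they restrict to $0$ and $\hh\theta(g)\cdot\theta(h)$. Up to a universal sign, this pair represents the quadratic form $\hh\xi\cdot\xi$ in $H^4(BT,\R)=S^2\t^*$. By the facts quoted in Section \ref{subsec:strict}, this quadratic form determines the class in $H^4(BG,\Z)$, and all classes occur as the level runs over the even levels.
\end{proof}

For $G=\on{Spin}(n)$, $n\ge5$, at the basic level, the unit vectors of $L\to X^{[2]}$ thus form a Lie groupoid presenting the string 2-group (cf.\ \cite{SP,Wa2}). Its components are finite-dimensional, and its multiplication is a strictly associative smooth functor.

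\subsection{The equivariant Dixmier--Douady classes}

\begin{theorem}\label{th:all}
Let $G$ be a compact connected Lie group. Every class in $H^3_G(G,\Z)$ is the class of a tensor product of one gerbe $\G|_{X_2}$ from Theorem \ref{th:gerbe} with finitely many elementary gerbes.
\end{theorem}
\begin{proof}
Let $\sigma\in H^3_G(G,\Z)$. Write $\g=\g'\oplus\z$, with $\g'$ semi-simple and $\z$ the center.

We first find the level. The space $H^3(G,\R)$ is spanned by $\wedge^3\z^*$ and the Cartan forms of the simple factors, and all of these have equivariant extensions. The kernel of $H^3_G(G,\R)\to H^3(G,\R)$ is $H^1(G,\R)\otimes H^2(BG,\R)=\z^*\otimes\z^*$. So the real class of $\sigma$ is represented by the sum of an element of $\wedge^3\z^*$ and a form
\[ \tfrac1{12}\,b(\theta^L,[\theta^L,\theta^L])-\hh\,b(\theta^L+\theta^R,\xi), \]
where $b$ is an invariant bilinear form on $\g$, not necessarily symmetric on $\z$. The restriction of $\sigma$ to $H^3_T(T,\Z)=H^3(T\times BT,\Z)$ has the component $\pm b$ in $\Lambda^*\otimes\Lambda^*$. Hence $b$ is integral on $\Lambda$. The alternating form $b-b^t$ descends to the lattice $\Lambda/(\Lambda\cap\g')$ in $\g/\g'$, where it can be written as $b_1-b_1^t$ with $b_1$ integral. Then $b-b_1$ is symmetric, invariant and integral on $\Lambda$, and it agrees with $b$ on $\g'$. Since $\sigma$ pulls back to an integral class on $\tG$, this form is an integer multiple of the basic inner product on each simple factor. It is therefore a level. Let $\G$ be a gerbe of this level. Since $H^3(\tG,\Z)$ is torsion-free, $\sigma-[\G]$ maps to zero in that group.

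Next we adjust $\eps$. As $\tG$ is 2-connected, the image of $\sigma-[\G]$ in $H^3(G,\Z)$ comes from $H^3(B\Gamma,\Z)$. Write $\Gamma=\Z^l\times F$ with $F$ finite. By the K\"unneth theorem, $H^3(B\Gamma,\Z)$ is generated by products of classes of degrees $1$ and $2$, together with $H^3(BF,\Z)=H^2(F,\U(1))$. Since $F$ is abelian, each element of the last group is represented by a bicharacter $\eps'$. Pull $\eps'$ back to $\Lambda$, and replace $\eps$ by $\eps\eps'$. This does not affect the action of the $T_\beta$, nor the line bundle $\cL$, and it multiplies the composition by $\eps'$. So it changes the class of $\G$ in $H^3(G,\Z)$ by the image of $\pm[\eps']$. The classes of degrees $1$ and $2$ extend equivariantly, because $\tG\to G$ is an equivariant principal $\Gamma$-bundle. Hence, after changing $\eps$ and subtracting elementary classes of type (ii), we may assume that $\sigma-[\G]$ maps to zero in $H^3(G,\Z)$.

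Finally, consider the Serre spectral sequence of $EG\times_GG\to BG$. Since $BG$ is simply connected, $E_2^{1,2}=0$. Moreover $E_2^{2,1}=H^2(BG,\Z)\otimes H^1(G,\Z)$, and every class in $H^1(G,\Z)$ is given by a character, so it extends equivariantly. Therefore the kernel of $H^3_G(G,\Z)\to H^3(G,\Z)$ is generated by $H^3(BG,\Z)$ and by products of characters with elements of $H^2(BG,\Z)$. These classes are elementary.
\end{proof}

The line bundles $E$ needed in this proof are explicit as well. They are trivial bundles on which $G$ acts by a character, flat bundles defined by characters of $F$, and pull-backs of the Poincar\'e bundle under homomorphisms $G\to\U(1)^2$.

\subsection{The growth of the dimension}
The $n$-fold products of elements of $X_1$ lie in a component of dimension $n\dim G$. We now show that linear growth is forced, even without associativity or equivariance. The case $Y=G$ of the following Theorem corresponds to an observation of Baez--Lauda \cite{BL}.

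\begin{theorem}\label{th:sharp}
Let $(Y,L)$ be a bundle gerbe over $G$ whose class has non-zero pull-back to $H^3(\tG,\Z)$. Suppose the multiplication of $G$ lifts to a smooth map $Y\times Y\to Y$. Then there is $N$ such that, for every $n\ge1$, some product of $Nn$ elements from one fixed component of $Y$ lies in a component of dimension at least $2n$. In particular, the dimension of $Y$ is unbounded.
\end{theorem}
\begin{proof}
Choose a connection, with 2-form $B'$ and 3-curvature $\eta'$. The group $H_3(\tG,\Z)$ is generated by root subgroups, so there is a homomorphism $j:\SU(2)\to G$ with $q=\int j^*\eta'\ne0$. Let $D\subset\mathfrak{su}(2)$ be the ball of matrices whose eigenvalues have modulus at most $2\pi$. The map $\zeta\mapsto e^\zeta$ sends $\partial D$ to $1$, and the induced map $D/\partial D\to\SU(2)$ has degree $2$.

Let $\sigma$ be a section of $\pi:Y\to G$ over a connected neighborhood of $1$. Choose $N$ so large that $j(e^{\zeta/N})$ lies in this neighborhood for all $\zeta\in D$. Define $f:D^n\to Y$ by multiplying, with any fixed bracketing, $N$ copies of $\sigma(j(e^{\zeta_1/N}))$, then $N$ copies of $\sigma(j(e^{\zeta_2/N}))$, and so on. Then
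\[ \pi(f(\zeta_1,\ldots,\zeta_n))=j(e^{\zeta_1}\cdots e^{\zeta_n}). \]
Thus $f$ maps $(\partial D)^n=(S^2)^n$ into the fiber $\pi^{-1}(1)$, on which $B'$ is closed. Fix all but one of the variables in $\partial D$. By Stokes' theorem and $\d B'=\pi^*\eta'$, the integral of $f^*B'$ over the remaining sphere is $2q$. Consequently
\[ \int_{(S^2)^n}f^*(B')^n=n!\,(2q)^n\ne0 . \]
So the component of $Y$ containing the image of $f$ carries a non-zero $2n$-form.
\end{proof}

\section{Pre-quantization of conjugacy classes}\label{sec:conj}
Let $\G$ be a gerbe as in Theorem \ref{th:gerbe}. For $\nu\in\t$, let $\Co\subset\tG$ be the conjugacy class of $\exp\nu$. The projection $\Phi:\Co\to G$ is the universal covering of a conjugacy class of $G$. There is an invariant 2-form $\omega_\Co$ with $\d_G\omega_\Co+\Phi^*\eta_G=0$ \cite{AMM}, and it is unique because the action is transitive. For simple, simply connected $G$, the two conditions in the following Theorem coincide, and we recover \cite[Theorem 6.1]{Me}.

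\begin{theorem}
The gerbe $\Phi^*\G$ has a pseudo-line bundle with connection, with error 2-form $\omega_\Co$, if and only if $\nu\cdot\Lambda_0\subset\Z$. It has a $G$-equivariant one, with equivariant error 2-form $\omega_\Co$, if and only if $\nu\cdot\Lambda\subset\Z$.
\end{theorem}
\begin{proof}
Suppose $\nu\cdot\Lambda_H\subset\Z$, where $H=\tG$ or $H=G$. Write $\Co=H/K$ as in Lemma \ref{lem:s}, and let
\[ P=\{(k,y)\in H\times X:\ \pi(y)=\Phi(k.\exp\nu)\}. \]
This is a principal $K$-bundle over $\Co\times_GX$, the fiber product over $G$. Equip the line bundle $\cL_{(k.\nu),y}\to P$ with the $H$-invariant connection $\nabla'=\nabla-2\pi i\,\nu\cdot\theta^L(k)$. By Lemma \ref{lem:s}, the maps
\[ \cL_{(k.\nu),y}\to\cL_{(kh.\nu),y},\qquad \phi\mapsto\phi\circ(k.s_\nu(h))^{-1} \]
define a right action of $K$, commuting with the action of $H$. By \eqref{eq:M}, over $H\times K$ we have
\[ \nabla(k.s_\nu(h))=-2\pi i\,\big(\nu\cdot\theta^L(kh)-\nu\cdot\theta^L(k)\big)\,k.s_\nu(h). \]
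Hence the $K$-action, viewed as an isomorphism of line bundles over $P\times K$, preserves $\nabla'$. So the bundle descends to an $H$-equivariant line bundle with connection $E\to\Co\times_GX$, and composition in $\cL$ makes $E$ a pseudo-line bundle. The pull-back of its equivariant error 2-form to $H$ is $-\varpi_G(k.\nu)-\d_G(\nu\cdot\theta^L)$. As in \eqref{eq:KKS}, this does not depend on $\xi$. By uniqueness, the error 2-form is $\omega_\Co$.

Conversely, let $E$ be a pseudo-line bundle with error 2-form $\omega_\Co$. For large $N$, the word $x=(\nu/N,\ldots,\nu/N)$ of length $N$ lies in $X$. The point $(\exp\nu,x)\in\Co\times_GX$ is fixed by $T$, and $\Psi(x)=\nu$. The form $B_G+\omega_\Co$ is $\d_G$-closed. The argument following \eqref{eq:KKS} shows that $\frac1{2\pi i}\curv(\nabla^E)=B+\omega_\Co$ pulls back to $-\d(\nu\cdot\theta^L)$ under the orbit map of this point. The corresponding 2-form on $G/T$ is therefore integral. Its periods over the root spheres are $\pm\nu\cdot\beta$, with $\beta$ a coroot, so $\nu\cdot\Lambda_0\subset\Z$. In the $G$-equivariant case, \eqref{eq:moment} shows that $T$ acts on the fiber of $E$ at the fixed point with weight $\xi\mapsto-\nu\cdot\xi$. Hence $\nu\cdot\Lambda\subset\Z$.
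\end{proof}

\begin{remark}
In the situation of Theorem \ref{th:product}, pre-quantizations can be multiplied. Let $E_i$ be pseudo-line bundles for $\Phi_i^*\G$, where $\Phi_i:M_i\to G$ for $i=1,2$, with error 2-forms $\omega_i$. By the interchange law, the line
\[ E_{(a_1,a_2),y}=\cL_{x_1x_2,y}\otimes(E_1)_{a_1,x_1}\otimes(E_2)_{a_2,x_2} \]
is canonically independent of the words $x_i$ over $\Phi_i(a_i)$. This defines a pseudo-line bundle for $(\Phi_1\Phi_2)^*\G$. By \eqref{eq:B}, its error 2-form is the fusion form $\omega_1+\omega_2+\rho(\Phi_1,\Phi_2)$ of \cite{AMM}.
\end{remark}

\begin{appendix}
\section{Proof of Lemma \ref{lem:nat}}\label{sec:app}
Fix $u$. For words with $\tp(x)=\tp(y)$, define $\chi(x,y)\in\U(1)$ by
\[ c_{u,y}\circ(1*\phi)=\chi(x,y)\,(\phi*1)\circ c_{u,x},\qquad\phi\in L_{x,y}. \]
Write $x\sim y$ if $\tp(x)=\tp(y)$ and $\chi(x,y)=1$. This is an equivalence relation, and it is compatible with concatenation by Lemma \ref{lem:c}(a). The classes $[x]$ therefore form a monoid $Q$. We have to show that $[x]$ depends only on $\tp(x)$.

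The function $\chi$ compares two connection-preserving isomorphisms $L_{x,y}\to L_{ux,yu}$, so it is locally constant in smooth families. It equals $1$ if all letters of $x$ and $y$ are zero. Scaling $\zeta$ and $\zeta'$ to zero, we obtain
\begin{gather*}
(\zeta)(-\zeta)\sim\emptyset,\qquad (\zeta)\sim(\zeta/N)^N,\\
(\zeta)(\zeta')\sim\big(\log(\exp\zeta\exp\zeta')\big).
\end{gather*}
The first two relations hold for all $\zeta$, and the third holds for $\zeta,\zeta'$ in a small ball around $0$. By the first relation, $Q$ is a group. By the third, $g\mapsto[(\log g)]$ is a local homomorphism from a connected neighborhood of $1\in\tG$ to $Q$. A local homomorphism from a simply connected Lie group to an abstract group extends to a homomorphism \cite[Chapter II, \S VII]{Ch}. Call the extension $\sigma:\tG\to Q$. By the second relation, with $N$ large,
\[ \sigma(\exp\zeta)=\sigma(\exp(\zeta/N))^N=[(\zeta)] \]
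for all $\zeta\in\g$. Hence $[x]=\sigma(\tp(x))$ for every word $x$, as required. \qed
\end{appendix}

\end{document}
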